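\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{criterion}{The Baues--Bleile criterion}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\title[$4$-manifolds with fundamental group $\Z/p\rtimes\Z$]
{A short proof of the homotopy classification of $4$-manifolds
with fundamental group $\Z/p\rtimes\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Pavlov classifies closed $4$-manifolds with fundamental group
$\Z/p\rtimes\Z$, for $p$ an odd prime, up to homotopy equivalence by the
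quadratic $2$-type and a $\Z/p$-valued intersection form. We give a short proof
that neither determines the module $\pi_2$ nor computes the torsion in the
coinvariants of $\Gamma(\pi_2)$. Instead, Poincar\'e duality converts the
ambiguity in the fundamental class into a self-equivalence of the Postnikov
$2$-type that removes it. The proof gives a sharper result: only the restriction
of the extra form to the cohomology of the fundamental group matters, and if
$\pi_2$ is not projective then the quadratic $2$-type alone suffices.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $q$ be prime to $p$, and put
\[
 \pi=\Z/p\rtimes\Z=\langle t,T\mid T^p=1,\ tTt^{-1}=T^q\rangle,
 \qquad \Lambda=\Z\pi .
\]
Let $F$ be the module $\Z/p$ on which $T$ acts trivially and $t$ acts by $q$.
This is the conjugation action on the torsion subgroup of $\pi$, so it does not
depend on the presentation.

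A \emph{Poincar\'e complex} will mean a finite, connected, based Poincar\'e
$4$-complex $M$, with orientation character $w$ and a chosen fundamental class
$[M]\in H_4(M;\Z^w)$. Every closed connected topological $4$-manifold,
orientable or not, is homotopy equivalent to one. The \emph{quadratic $2$-type}
$Q(M)$ consists of $\pi_1(M)$, the module $\pi_2(M)$, the $k$-invariant, $w$,
and the equivariant intersection form $\lambda_M$ on $\pi_2(M)$.

Suppose that $\pi_1(M)=\pi$, and write $c$ for classifying maps to $K(\pi,1)$.
Pavlov \cite[\S2.3]{P} defines the form
\[
 \lambda_M^{\Z/p}\colon H^2(M;F)\times H^2(M;F)\to H_0(\pi;F\otimes F^w),
 \qquad (\alpha,\beta)\mapsto\beta\cap(\alpha\cap[M]).
\]
Its target is $\Z/p$ if $q^2\equiv w(t) \pmod p$, and is zero otherwise. Given
an isomorphism $\Phi\colon Q(M)\to Q(M')$, use it to identify the first two
homotopy groups of $M$ and $M'$. Then
$\lambda_M^{\Z/p}\cong\lambda_{M'}^{\Z/p}$ means that there is an isometry
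$H^2(M;F)\to H^2(M';F)$ commuting with the natural maps from $H^2(\pi;F)$ and to
$\Hom_\Lambda(\pi_2,F)$. We denote the restriction of $\lambda_M^{\Z/p}$ to
$H^2(\pi;F)$ by
\[
 \mu_M(\alpha,\beta)=\beta\cap(\alpha\cap c_*[M]).
\]

\begin{theorem}\label{main}
Let $M$ and $M'$ be Poincar\'e complexes with fundamental group $\pi$, and let
$\Phi\colon Q(M)\to Q(M')$ be an isomorphism. With the identifications given by
$\Phi$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Phi$ is induced by a homotopy equivalence taking $[M]$ to $[M']$.
\item[(b)] $\lambda_M^{\Z/p}\cong\lambda_{M'}^{\Z/p}$.
\item[(c)] $c_*[M]=c_*[M']$ in $H_4(\pi;\Z^w)$.
\item[(d)] $\mu_M=\mu_{M'}$.
\end{enumerate}
If $\pi_2(M)$ is not projective over $\Lambda$, then these conditions hold for
every $\Phi$.
\end{theorem}

Any homotopy equivalence $M\to M'$ takes $[M]$ to one of the two fundamental
classes of $M'$, and for that choice it induces an isomorphism of quadratic
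$2$-types. So (a)$\Leftrightarrow$(b) gives Pavlov's main theorem
\cite[Theorem~1.2]{P} in full: \emph{$M$ and $M'$ are homotopy equivalent if and
only if they have isomorphic quadratic $2$-types and
$\lambda_M^{\Z/p}\cong\lambda_{M'}^{\Z/p}$.}

\subsection*{Previous work}
Hambleton and Kreck \cite{HK} introduced classification by the quadratic
$2$-type for finite fundamental groups. Hillman \cite{H1} treated Poincar\'e
complexes with free fundamental group. Hillman, Kasprowski, Powell and Ray
\cite{HKPR} gave general criteria and verified them for many $3$-manifold
groups. They also observed that products of lens spaces with $S^1$ show that the
quadratic $2$-type does not suffice for $\Z/p\times\Z$. For related results when
$\pi_2$ is projective, see \cite{H3,H4}.

To our knowledge, Pavlov's is the only earlier proof for $\Z/p\rtimes\Z$. It
occupies Sections 3--8 of \cite{P}. It proves a realization theorem for
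polarized Poincar\'e complexes and studies $H_4$ of the $2$-type by stable
comparison with doubles of $2$-complexes. It then shows that $\pi_2$ is either
stably free or stably a sum of two explicit ideals $J$, computes the torsion in
$\Z^w\otimes_\Lambda\Gamma(J)$ for each of them, and evaluates the form on
explicit generators, separately for $q=1$ and $q\ne1$. For stably free $\pi_2$,
the sufficiency of (c) and of (d) is already in \cite[\S7]{P}.

\subsection*{What is new}
Our proof needs none of those steps, and it treats all $q$, $w$ and $\pi_2$ at
once. The new ingredient is Proposition~\ref{move}. A class in $\Gamma(\pi_2)$
that is invisible to the intersection form determines, by Poincar\'e duality, a
class in $H^2(\pi;\pi_2)$. The associated self-equivalence of the $2$-type moves
the fundamental class by twice the given class, up to $2$-torsion. Since $p$ is
odd, we can undo such classes without computing the group they form. The
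sufficiency of (c) and (d) for arbitrary $\pi_2$, and the last sentence of
Theorem~\ref{main}, are also new.

Some of the ideas are borrowed. Hillman \cite{H2,H3} used the self-equivalences
given by $H^2(\pi;\pi_2)$ for groups of cohomological dimension two. The
relation \eqref{theta} between $\Gamma$ and intersection forms is due to him, and
Lemma~\ref{transfer} reproves a special case of \cite[Theorem~4]{H3}. Transfer
to $\langle t\rangle$ is used in \cite{P}. The dual basis argument in Step~1 of
Section~\ref{end} is adapted from \cite[\S5]{P}, which follows
\cite[\S8]{HKPR}.

Apart from textbook algebra and topology, we quote only the following general
result, which is also the starting point of \cite{P}. It extends
\cite[Theorem~1.1]{HK}; see \cite[Theorem~3.1 and Corollary~3.2]{BB}.

\begin{criterion}
Let $B$ be a connected CW complex with $\pi_i(B)=0$ for $i\geq3$. Let
$f\colon M\to B$ and $f'\colon M'\to B$ be $3$-connected maps from Poincar\'e
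complexes that identify their orientation characters. If $f_*[M]=f'_*[M']$, then
there is a homotopy equivalence $M\to M'$ taking $[M]$ to $[M']$ and inducing
$(f'_*)^{-1}f_*$ on $\pi_1$ and $\pi_2$.
\end{criterion}

\section{Notation and standard facts}\label{setup}

Everything in this section holds equally when the fundamental group is $\Z$.
Modules are left modules, $\otimes$ is taken over $\Z$ with the diagonal action,
$A^w=A\otimes\Z^w$, and $\bar g=w(g)g^{-1}$ for $g\in\pi$. We write
$A\otimes_\Lambda A'$ for the quotient of $A\otimes A'$ by all elements
$g\xi-w(g)\xi$. For a space or pair $X$ with fundamental group $\pi$, let
\[
 \varphi\colon H_*(\wt X)\to H_*(X;\Z^w)
\]
be induced by the universal covering. It kills all elements $g\xi-w(g)\xi$. By
Shapiro's lemma, $H^i(\pi;\Lambda)\cong H^i(\Z;\Z[\Z])$. This group is $\Z$ for
$i=1$ and is zero otherwise.

Fix $M$. Let $f\colon M\hookrightarrow B$ be its Postnikov $2$-type, obtained by
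attaching cells of dimension at least $4$. Put
\[
 L=\pi_2(B)=H_2(\wt B),\qquad \lambda=\lambda_M,\qquad
 z=f_*[M]\in H_4(B;\Z^w).
\]
Call $z'\in H_4(B;\Z^w)$ \emph{admissible} if $z'=f'_*[M']$, where $M'$ is a
Poincar\'e complex and $f'\colon M'\to B$ is a $3$-connected map carrying its
orientation character and intersection form to $w$ and $\lambda$.

\subsection*{Degree two}
For every module $A$ there are the Hopf exact sequences
\begin{gather}
 0\to H^2(\pi;A)\xrightarrow{c^*}H^2(B;A)\xrightarrow{e}
 \Hom_\Lambda(L,A)\to H^3(\pi;A),\label{hopf1}\\
 L\otimes_\Lambda A\xrightarrow{j}H_2(B;A^w)\xrightarrow{c_*}
 H_2(\pi;A^w)\to0,\label{hopf2}
\end{gather}
where $e$ is evaluation and $j$ is induced by the covering. Since $f$ is
$3$-connected, Poincar\'e duality gives an isomorphism
\[
 D=-\cap z\colon H^2(B;A)\to H_2(B;A^w).
\]

For $A=\Lambda$, the map $e$ is bijective, and $H_2(B;\Lambda^w)=L$ with
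$j(u\otimes r)=\bar r u$. For $u\in L$ put $u^*=D^{-1}u\in H^2(B;\Lambda)$. By
definition, the hermitian form $\lambda$ is given by $\lambda(-,u)=e(u^*)$. Hence
$u^*$ depends only on $u$ and $\lambda$, and $u\mapsto\lambda(-,u)$ is a
bijection $L\to\Hom_\Lambda(L,\Lambda)$. The module $L$ is finitely generated,
because $M$ is finite and $\Lambda$ is noetherian. So $L$ embeds in some
$\Lambda^n$, and is free abelian.

For general $A$, naturality for the maps $\Lambda\to A$, $1\mapsto v$, shows that
\begin{equation}\label{psi}
 \Psi:=eD^{-1}j\colon L\otimes_\Lambda A\to\Hom_\Lambda(L,A)
 \quad\text{is given by}\quad \Psi(u\otimes v)=\lambda(-,u)\,v .
\end{equation}
Thus $\Psi$ is the canonical map from the tensor product of
$\Hom_\Lambda(L,\Lambda)$ and $A$ to $\Hom_\Lambda(L,A)$. If $L$ is projective,
then $\Psi$ is bijective for every $A$. Conversely, if $\id_L$ is in the image of
$\Psi$ for $A=L$, then $L$ is projective by the dual basis lemma.

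\subsection*{Degree four}
The space $\wt B$ is a $K(L,2)$, so up to homotopy it is a union of finite
products of copies of $\mathbb{CP}^\infty$. Hence its odd homology vanishes, and
the diagonal map identifies $H_4(\wt B)$ naturally with the group
$\Gamma(L)\subset L\otimes L$ of symmetric tensors. Under this identification,
\begin{equation}\label{cap}
 a\cap\varphi(y)=j\big((1\otimes e(a))\,y\big)
 \qquad\text{for } a\in H^2(B;A),\ y\in\Gamma(L).
\end{equation}
For $x\in H_4(B;\Z^w)$, define $\Theta(x)\colon L\to L$ by
$\Theta(x)(u)=u^*\cap x$. Then $\Theta$ is additive, and
\begin{equation}\label{theta}
 \Theta(z')=\id_L\ \text{ for admissible } z',\qquad
 \Theta(\varphi(y))=\Psi(y)\ \text{ for } y\in\Gamma(L).
\end{equation}
The first identity holds because $u^*$ depends only on $u$ and $\lambda$. For the
second, write $y=\sum u_k\otimes v_k=\sum v_k\otimes u_k$. By \eqref{cap},
\[
 u^*\cap\varphi(y)=\sum\overline{\lambda(v_k,u)}\,u_k
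 =\sum\lambda(u,v_k)\,u_k=\Psi(y)(u).
\]

\section{Three lemmas}

\begin{lemma}\label{transfer}
We have $p\,H_4(B;\Z^w)\subseteq\varphi(\Gamma(L))$. Moreover, $pz'=pz$ for every
admissible $z'$.
\end{lemma}

\begin{proof}
Let hats denote the $p$-fold covers corresponding to $\langle t\rangle$, and the
maps of Section~\ref{setup} for these covers. Put $R=\Z[t^{\pm1}]$ and
$\tau=w(t)t$. Since $H_3(\wt B)=0$, the Wang sequence reads
\[
 \Gamma(L)\xrightarrow{\tau-1}\Gamma(L)\xrightarrow{\wh\varphi}
 H_4(\wh B;\Z^w)\to0 .
\]
The transfer $\tr\colon H_4(B;\Z^w)\to H_4(\wh B;\Z^w)$ followed by projection is
multiplication by $p$. This proves the first claim. For the second, it suffices
to show that $\tr(z'-z)=0$.

Write $\tr(z'-z)=\wh\varphi(y)$. The intersection form of $\wh M$ is obtained
from $\lambda$ by deleting the terms outside $\langle t\rangle$, and likewise for
$\wh M'$. So $\tr z$ and $\tr z'$ are both admissible for $\wh M$, and
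$\wh\Psi(y)=0$ by \eqref{theta}.

As an $R$-module, $L$ is finitely generated and isomorphic to its own dual.
Dualizing a presentation exhibits it as the kernel of a map of free modules.
Since $R$ has global dimension two, $L$ is projective over $R$. Therefore
$\wh\Psi$ is injective on $L\otimes_RL$, and $y=(\tau-1)\xi$ for some
$\xi\in L\otimes L$.

Now $\tau-1$ is injective on $L\otimes L$, which is a summand of a free
$R$-module $R^n\otimes R^n$. It also commutes with interchanging the factors.
Since $y$ is symmetric, so is $\xi$. Hence $\wh\varphi(y)=0$.
\end{proof}

\begin{lemma}\label{cyclic}
$H_4(B;\Z^w)=\Z z+\varphi(\Gamma(L))$.
\end{lemma}

\begin{proof}
We first check that $\varphi\colon H_3(\wt M)\to H_3(M;\Z^w)$ is injective. It is
Poincar\'e dual to the map $H^1(\pi;\Lambda)\to H^1(\pi;\Z)$ induced by the
augmentation. Both groups are infinite cyclic, so we need only show that this map
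is nonzero. The element $N=1+T+\dots+T^{p-1}$ is central and $TN=N$. Thus
$t^kT^i\mapsto N(t^k-1)/(t-1)$ is a crossed homomorphism $\pi\to\Lambda$. Its
augmentation takes $t$ to $p\neq0$, as required.

Now let $x\in H_4(B;\Z^w)$. The pair $(B,M)$ has no cells of dimension below
four, so the image of $x$ in $H_4(B,M;\Z^w)$ lifts to some
$\wt x\in H_4(\wt B,\wt M)$. The boundary $\partial\wt x\in H_3(\wt M)$ maps to
zero in $H_3(M;\Z^w)$, and is therefore zero. So $\wt x$ comes from some
$y\in H_4(\wt B)$. Then $x-\varphi(y)$ vanishes in $H_4(B,M;\Z^w)$, and is a
multiple of $z$.
\end{proof}

\begin{lemma}\label{nonzero}
If $L$ is projective over $\Lambda$, then $\mu_M\neq0$.
\end{lemma}

\begin{proof}
Let $C=\langle T\rangle$, and let $V$ be any $\Lambda$-module of order $p$. Then
$C$ acts trivially on $V$. By the Wang sequence, $H^2(\pi;V)$ is an extension of
the $t$-invariants of $H^2(C;V)=\Ext(C,V)$ by the $t$-coinvariants of
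$H^1(C;V)=\Hom(C,V)$. Both $\Ext(C,V)$ and $\Hom(C,V)$ have order $p$. If $t$
acts on $V$ by $m$, then it acts on both by $mq^{-1}$. Hence
\begin{equation}\label{htwo}
 H^2(\pi;V)\neq0\iff V\cong F .
\end{equation}

Choose $0\neq\alpha\in H^2(\pi;F)$. We claim that
$\alpha\cap c_*z=c_*D(c^*\alpha)$ is nonzero in $H_2(\pi;F^w)$. Otherwise
\eqref{hopf2} gives $D(c^*\alpha)=j(\xi)$ for some $\xi\in L\otimes_\Lambda F$.
Then $\Psi(\xi)=e(c^*\alpha)=0$, so $\xi=0$ because $L$ is projective. This is
impossible, since $D$ and $c^*$ are injective.

Take $V=\Hom(F^w,\Z/p)$. The cap product makes $H^2(\pi;V)$ the dual vector space
of $H_2(\pi;F^w)$. So $\beta\cap(\alpha\cap c_*z)\neq0$ for some
$\beta\in H^2(\pi;V)$. By \eqref{htwo} we have $V\cong F$, and thus
$\mu_M\neq0$.
\end{proof}

\section{Moving the fundamental class}

\begin{proposition}\label{move}
Let $y\in\Gamma(L)$ satisfy $\Psi(y)=0$. Then there is a map $h\colon B\to B$,
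inducing the identity on $\pi_1$ and $\pi_2$, such that
\[
 2\big(h_*z-z-2\varphi(y)\big)=0 .
\]
\end{proposition}

\begin{proof}
We construct $h$ through its graph. Let $P=(\wt B\times\wt B)/\pi$, with
projections $r_1,r_2\colon P\to B$ and diagonal $\Delta\colon B\to P$. Then $r_1$
is a fibre bundle with fibre $\wt B=K(L,2)$ and section $\Delta$. The universal
cover of $P$ is a $K(L\oplus L,2)$, so $e$, $j$ and formula \eqref{cap} apply to
$P$ as well.

The pair $(P,\Delta B)$ is $1$-connected, so
$H^2(P,\Delta B;L)=\Hom_\Lambda((L\oplus L)/\Delta_*L,\,L)$. Hence there is a
class $\iota\in H^2(P;L)$ with
\[
 \Delta^*\iota=0,\qquad e(\iota)(u,v)=v-u .
\]
Its restriction to the fibre is $\id_L\in H^2(\wt B;L)$.

\smallskip
\noindent\emph{Claim. If $\zeta\in H_4(P;\Z^w)$ satisfies $r_{1*}\zeta=0$ and
$\iota\cap\zeta=0$, then $2\zeta=0$.}
\smallskip

Consider the Serre spectral sequence of $r_1$ with coefficients $\Z^w$. The odd
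rows vanish, and the section forces all differentials leaving the bottom row to
vanish. So $E^\infty_{2,2}=H_2(B;L^w)$, and in total degree four we get an exact
sequence
\[
 \Gamma(0\oplus L)\xrightarrow{\varphi}\ker r_{1*}
 \longrightarrow H_2(B;L^w)\to0 .
\]
The second map is $r_{1*}(\iota\cap-)$. Indeed, a class in $\ker r_{1*}$ is
carried by the part of $P$ over the $2$-skeleton of $B$. Over a $2$-cell $E$, the
map $r_{1*}(\iota\cap-)$ sends the relative class $E\times v$ to $E\otimes v$ for
$v\in H_2(\wt B)$, since $\iota$ restricts to $\id_L$ on the fibre.

Thus $\zeta=\varphi(y')$ for some $y'\in\Gamma(0\oplus L)=\Gamma(L)$. By
\eqref{cap}, the image of $y'$ in
$L\otimes_\Lambda L=H_0(P;(L\otimes L)^w)$ is $\iota\cap(\iota\cap\zeta)=0$. So
$y'$ is a sum of elements $g\xi-w(g)\xi$ with $\xi\in L\otimes L$. Add to this
equation the one obtained by interchanging the tensor factors. This writes $2y'$
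as such a sum with every $\xi\in\Gamma(L)$. Hence $2\zeta=\varphi(2y')=0$, which
proves the claim.

\smallskip
Now put $a=D^{-1}j(y)\in H^2(B;L)$. By \eqref{psi},
\[
 a\cap z=j(y),\qquad e(a)=\Psi(y)=0 .
\]
Obstruction theory \cite[Part~III]{S} gives a section $s$ of $r_1$ that equals
$\Delta$ on the $1$-skeleton and has $s^*\iota=a$. Explicitly, alter $\Delta$ on
the $2$-cells by a cocycle representing $a$. The result extends over the
$3$-cells by the cocycle condition, and over all higher cells because the fibre
is a $K(L,2)$.

Let $h=r_2s$. It induces the identity on $\pi_1$. For $u\in L$ we have
$s_*u=(u,h_*u)$, so
\[
 h_*u-u=e(\iota)(s_*u)=e(a)(u)=0 .
\]
Thus $h$ induces the identity on $\pi_2$, and $s$ and $\Delta$ agree on $\pi_1$
and $\pi_2$. By naturality of the cap product and of $j$,
\begin{equation}\label{graph}
 \iota\cap s_*z=s_*(a\cap z)=s_*j(y)=\Delta_*j(y),
 \qquad \iota\cap\Delta_*z=0 .
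\end{equation}

Write $y=\sum u_k\otimes v_k$, and set
\[
 \eta=\sum_k\big((u_k,u_k)\otimes(0,v_k)+(0,v_k)\otimes(u_k,u_k)\big)
 \in\Gamma(L\oplus L).
\]
Then $r_{1*}\eta=0$ and $r_{2*}\eta=2y$. Also, by \eqref{cap},
\[
 \iota\cap\varphi(\eta)=j\Big(\sum_k(u_k,u_k)\otimes v_k\Big)=\Delta_*j(y).
\]
Comparing with \eqref{graph}, we see that $\zeta=s_*z-\Delta_*z-\varphi(\eta)$
satisfies both hypotheses of the claim. So $2\zeta=0$, and applying $r_{2*}$
proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

By naturality, (a) implies (b) and (c). By the definitions, each of (b) and (c)
implies (d). It remains to prove (a), assuming either that (d) holds or that $L$
is not projective.

Since $\Phi$ respects the $k$-invariants, there is a $3$-connected map
$f'\colon M'\to B$ with $(f'_*)^{-1}f_*=\Phi$ on $\pi_1$ and $\pi_2$ \cite{MW}.
The class $z'=f'_*[M']$ is admissible. Put $x=z'-z$. By \eqref{theta} and
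Lemma~\ref{transfer},
\[
 \Theta(x)=0,\qquad px=0 .
\]

\smallskip
\noindent\emph{Step 1: $x\in\varphi(\Gamma(L))$.}
Suppose not. By Lemmas~\ref{transfer} and~\ref{cyclic}, the group
$H_4(B;\Z^w)/\varphi(\Gamma(L))$ is cyclic and killed by the prime $p$, so $x$
generates it. Thus
\[
 z=kx+\varphi(y)\qquad\text{for some } k\in\Z,\ y\in\Gamma(L).
\]
Applying $\Theta$ gives $\id_L=\Psi(y)$. So $L$ is projective, and by our
assumption (d) holds. Now apply $c_*$ instead. We have $c_*\varphi(y)=0$, since
the universal cover of $K(\pi,1)$ is contractible. Hence
$\mu_M=k(\mu_{M'}-\mu_M)=0$, contradicting Lemma~\ref{nonzero}.

\smallskip
\noindent\emph{Step 2: moving $z$ to $z'$.}
Write $x=\varphi(y)$. Then $\Psi(y)=\Theta(x)=0$. Apply Proposition~\ref{move} to
$\frac{p+1}{2}\,y$. Since $(p+1)x=x$, we obtain a map $h\colon B\to B$, inducing
the identity on $\pi_1$ and $\pi_2$, with
\[
 2(h_*z-z')=0 .
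\]
The class $h_*z=(hf)_*[M]$ is admissible too, so $p(h_*z-z')=0$ by
Lemma~\ref{transfer}. As $p$ is odd, $(hf)_*[M]=f'_*[M']$. The Baues--Bleile
criterion, applied to $hf$ and $f'$, gives a homotopy equivalence $M\to M'$ that
takes $[M]$ to $[M']$ and induces $\Phi$. \qed

\begin{remark}
When $c_*[M]=0$ and $q^2\equiv w(t)\pmod p$, Pavlov finds $p$ homotopy types
\emph{over $B$} and shows that they give distinct forms on $H^2(B;F)$
\cite[\S8]{P}. We neither use nor reprove this count, and it is consistent with
Theorem~\ref{main}. The self-equivalences $h$ above permute these $p$ types
transitively, so the underlying complexes are all homotopy equivalent. The maps
$h^*$ are isomorphisms, in the sense of (b), between the distinct forms.
\end{remark}

\end{document}
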